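\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Clustering of large deviations in nonlinear functions\\ of long memory moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape, size and frequency of clusters of large deviations for moving sums of a nonlinear function of a long memory moving average with light-tailed noise. Under a nondegeneracy condition, automatic for monotone functions, windows of length $n$ produce clusters of size $n^{(2H-1)/H}$, described by a fractional Brownian motion with drift. Here $H$ is the Hurst index of the underlying moving average. The function enters only through two scale factors. In particular, the limit does not depend on the Hermite rank, and it arises even for processes with summable covariances. We also prove a Gumbel limit law, involving the Pickands constant, for the largest moving sum.
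\end{abstract}

\noindent{\it AMS subject classifications:} Primary 60F10; secondary 60G22, 60G70.

\noindent{\it Keywords:} large deviations, clustering, long memory, Hermite rank, tail measure.

\section{Introduction}\label{sec:intro}

Let
\begin{equation}\label{e:MA}
X_i=\sum_{j=0}^\infty a_jZ_{i-j},\quad i\in\bbz,
\end{equation}
be a moving average whose i.i.d.\ noise satisfies
\begin{equation}\label{e:noise}
EZ_0=0,\quad EZ_0^2=1,\quad Ee^{\eta|Z_0|}<\infty\ \text{ for some }\eta>0,
\end{equation}
and whose coefficients satisfy
\begin{equation}\label{e:power}
a_j\sim j^{-\alpha},\quad 1/2<\alpha<1.
\end{equation}
This process has long memory, with Hurst index $H=3/2-\alpha$. We study the transformed process $Y_i=f(X_i)$. For levels $\ell_n\to\ell>EY_0$ put
\[
S_n(j)=\sum_{i=j}^{j+n-1}Y_i,\qquad E_j=\{S_n(j)\ge n\ell_n\},\quad j\in\bbz.
\]
The problem is to describe which of the rare events $E_j$ accompany $E_0$.

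Chakrabarty and Samorodnitsky introduced this problem and treated $f(x)=x$. For summable coefficients the cluster has a finite limiting size \citep{CS22}. Under long memory, \citet{CS23} showed that, given $E_0$, the time
\[
I_n=\inf\{j\ge1:\ E_j\text{ fails}\}
\]
is of order $n^\beta$, where
\[
\beta=\frac{2H-1}{H}=\frac{4-4\alpha}{3-2\alpha}.
\]
They identified its limit as a passage time of a fractional Brownian motion with drift. Their noise has a smooth density and shares a number of moments with a normal law, this number growing without bound as $\alpha\to1$. Heavy-tailed noise is treated by \citet{WS25,WS26}. All four papers concern linear processes. The light-tailed proofs rest on the fact that exponential tilting by a linear form keeps the noise independent.

If the size of a cluster is to measure memory, in the spirit of \citet{S16}, one must know whether it survives a nonlinear transformation. Ordinary fluctuations do not. For Gaussian $X$, the sums of $f(X_i)$ converge to a fractional Brownian motion, a non-Gaussian Hermite process or a Brownian motion, depending on the Hermite rank of $f$ \citep{DM79,T79,BM83}. For moving averages see \citet{HH97}.

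We show that clusters of large deviations do survive. Under an explicit nondegeneracy condition, they have size $n^\beta$ and one universal shape. This covers monotone functions, exceedance counts of Gaussian FARIMA processes, and examples of every Hermite rank. We describe the entire cluster, and also the waiting time until a cluster appears. The noise needs neither a density nor matching moments.

The proof uses no sharp formula for $P(E_0)$. A large deviation principle determines the macroscopic profile of the noise through a nonconvex variational problem. The linear case of this principle is due to \citet{GS09}. Related variational problems appear in \citet{BD93} and \citet{Sz19}, and, at a physical level of rigour, in \citet{VM25}. We then soften the conditioning and integrate by parts under the resulting measure, as in Stein's method. This identifies the cluster up to a random linear function, which we eliminate by shift invariance of the tail measure. That invariance is the time change formula of \citet{BS09}; see \citet{So20}. \citet{CS22} noticed the formula in their short memory limit and asked how common it is in large deviations. Here it holds at all regular levels, and is a step in the proof. We need neither uniqueness of the optimal profile nor invertibility of a Hessian.

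Section \ref{sec:main} states the results and proves them through a sequence of lemmas. Section \ref{sec:facts} contains auxiliary facts.

\section{The assumptions and the main results}\label{sec:main}

Set $a_j=0$ for $j<0$. Besides \eqref{e:noise} and \eqref{e:power}, we assume that for some $\nu>1-\alpha$,
\begin{equation}\label{e:var}
\sum_{j\in\bbz}(1+|j|/k)^\nu|a_{j+k}-a_j|\le Ck^{1-\alpha},\quad k\ge1.
\end{equation}
Eventually monotone coefficients satisfy this for every $\nu<\alpha$. The observed process may be of any of three types.
\begin{itemize}
\item[(S)] $Y_i=f(X_i)$, where $f\in C^2$ and $f',f''$ are bounded.
\item[(N)] $Y_i=f(X_i+\sigma\xi_i)$, where $f$ is measurable and $|f(x)-f(y)|\le C(1+|x-y|)$. Here $\sigma>0$, and the $\xi_i$ are i.i.d.\ standard normal, independent of $Z=(Z_k)$.
\item[(G)] $Y_i=f(X_i)$ with $f$ as in (N). The noise is Gaussian, and the reciprocal of the spectral density of $X$ is integrable, with Fourier coefficients $O(|j|^{-1-\eta})$ for some $\eta>1-\alpha$.
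\end{itemize}
After a change of scale, (G) includes all bounded measurable functions of causal invertible Gaussian FARIMA$(p,1-\alpha,q)$ processes; there $\eta=2-2\alpha$.

Let $F(x)$ be the mean of $Y_0$ when $x$ is added to the argument of $f$. In each case $F'$ and $F''$ are bounded and continuous. For $g\in L^2(\bbr)$ define
\begin{gather*}
Kg(t)=\int_{-\infty}^t(t-s)^{-\alpha}g(s)\,ds,\qquad \Gamma(g)=\int_0^1F(Kg(t))\,dt,\\
J(x)=\inf\{\|g\|_2^2/2:\ \Gamma(g)\ge x\}.
\end{gather*}
Throughout,
\[
\ell_n\to\ell\in\bigl(F(0),\,\sup F\bigr).
\]
As an operator into $L^2[0,1]$, $K$ is compact and has dense range (Section \ref{sec:facts}). Hence $\Gamma$ is weakly continuous on balls. Its gradient
\[
\nabla\Gamma(g)=K^*\bigl(\one_{[0,1]}F'(Kg)\bigr)
\]
is Lipschitz, and maps weakly convergent sequences to norm convergent ones. It follows that $0<J(\ell)<\infty$, that the set $\cM$ of minimizers is nonempty and norm compact, and that $\Gamma=\ell$ on $\cM$.

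Call $\ell$ \emph{regular} if $\nabla\Gamma\ne0$ on $\cM$. Then
\begin{equation}\label{e:EL}
g=\lambda(g)\nabla\Gamma(g),\quad g\in\cM,
\end{equation}
with a positive continuous Lagrange multiplier $\lambda$. The minimizers are therefore uniformly bounded functions, and by \eqref{e:Keps}, $Kg(t)$ is continuous on $\cM\times\bbr$. Define $c(g)\ge0$ by
\begin{equation}\label{e:c}
c(g)^{2H}=\frac{C_\alpha}2\lambda(g)^2\bigl[F'(Kg(0))^2+F'(Kg(1))^2\bigr],\qquad
C_\alpha=\frac{\mathrm B(1-\alpha,2\alpha-1)}{H(2H-1)}.
\end{equation}
A regular level is \emph{nondegenerate} if $c>0$ on $\cM$.

The scales of the problem are
\[
\theta=n^{2\alpha-2},\qquad N=n\theta=n^{2\alpha-1},\qquad m=\lceil n^\beta\rceil.
\]
Put $T_j=\theta(S_n(j)-n\ell_n)$, and let $y_n$ be the piecewise linear function with $y_n(j/m)=T_j$. We regard it as an element of $C(\bbr)$, with locally uniform convergence. The limit process is
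\[
\Upsilon(t)=\mathcal E+\sqrt2B_H(t)-|t|^{2H},\quad t\in\bbr,
\]
where $B_H$ is a standard two-sided fractional Brownian motion and $\mathcal E$ is an independent standard exponential variable.

\begin{theorem}[Shape]\label{t:shape}
Let $\ell$ be regular. Then $\log P(E_0)\sim-NJ(\ell)$. There are $\cM$-valued random elements $G_n$, possibly on an extended probability space, such that the laws of $(G_n,y_n)$ given $E_0$ are tight, and every limit point is the law of
\[
\Bigl(G,\ \bigl(\lambda(G)^{-1}\Upsilon(c(G)t),\ t\in\bbr\bigr)\Bigr)
\]
with $G$ independent of $\Upsilon$. In particular, if $\lambda$ and $c$ are constant on $\cM$, then $y_n\Rightarrow\lambda^{-1}\Upsilon(c\,\cdot)$ given $E_0$.
\end{theorem}

\begin{theorem}[Size]\label{t:size}
Let $\ell$ be nondegenerate. For every sufficiently small $\kappa_0>0$,
\begin{equation}\label{e:anti}
\lim_{L\to\infty}\limsup_{n\to\infty}P\Bigl(\bigcup_{Lm\le|j|\le e^{\kappa_0N}}E_j\Bigm|E_0\Bigr)=0.
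\end{equation}
Moreover, given $E_0$,
\[
\frac{c(G_n)}{n^\beta}\Bigl(I_n,\sum_{|j|\le e^{\kappa_0N}}\one(E_j)\Bigr)\Rightarrow
\Bigl(\inf\{t\ge0:\Upsilon(t)<0\},\ \int_\bbr\one(\Upsilon(t)\ge0)\,dt\Bigr).
\]
\end{theorem}

\begin{theorem}[Frequency]\label{t:freq}
Let $\ell$ be nondegenerate, with $\lambda$ and $c$ constant on $\cM$. Let $\mathcal H$ be the Pickands constant \eqref{e:pickands}, and put $\mathcal T_n=n^\beta/(c\mathcal HP(E_0))$. For all $s>0$ and $x\in\bbr$,
\[
\frac{P(T_0\ge x)}{P(E_0)}\to e^{-\lambda x},\qquad
P\Bigl(\max_{0\le j<s\mathcal T_n}T_j<x\Bigr)\to\exp\bigl(-se^{-\lambda x}\bigr).
\]
\end{theorem}

Thus the waiting time for the first large deviation is asymptotically exponential, and the Erd\H os--R\'enyi maximum has Gumbel fluctuations. The hypotheses can be checked as follows. Note that $J$ is monotone, hence differentiable almost everywhere.

\begin{proposition}\label{p:levels}
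{\rm(i)} If $J$ is differentiable at $\ell$, then $\ell$ is regular, $\lambda\equiv J'(\ell)$, and
\begin{equation}\label{e:poh}
F(Kg(0))=F(Kg(1))=\ell_*:=\ell-(2\alpha-1)J(\ell)/J'(\ell),\quad g\in\cM.
\end{equation}
So $\ell$ is nondegenerate whenever $\ell_*$ is not a critical value of $F$.

{\rm(ii)} Suppose that
\begin{equation}\label{e:M}
F'(x)>0\quad\text{and}\quad F(-x)\le F(x)\qquad\text{for all }x>0.
\end{equation}
Then every level is nondegenerate. If $J$ is differentiable at $\ell$, then $c$ is constant, and
\[
c^{2H}=C_\alpha J'(\ell)^2F'(x_*)^2,
\]
where $x_*$ is the unique positive solution of $F(x_*)=\ell_*$.
\end{proposition}

\begin{proof}
(i) The function $g\mapsto\|g\|_2^2/2-J(\Gamma(g))$ is nonnegative and vanishes on $\cM$. Hence $g=J'(\ell)\nabla\Gamma(g)$ for $g\in\cM$, and $g\neq0$. For \eqref{e:poh} we use a Pohozaev-type scaling argument. Let $h=Kg$. Testing the definition of $J$ with $g(\cdot+t)$ and with $t^{1-\alpha}g(t\,\cdot)$ gives
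\[
J(\ell)\ge J\Bigl(\int_t^{t+1}F(h)\Bigr),\qquad t^{1-2\alpha}J(\ell)\ge J\Bigl(\frac1t\int_0^tF(h)\Bigr).
\]
Equality holds at $t=0$ and $t=1$, respectively. Differentiating there yields \eqref{e:poh}.

(ii) Let $g\in\cM$ and $h=Kg$. Since $F(h)\le F(|h|)\le F(K|g|)$, we have $|g|\in\cM$, and both inequalities are equalities a.e.\ on $[0,1]$. As $\ell>F(0)$, the function $\nabla\Gamma(|g|)$ is strictly positive on $(-\infty,0)$. By the Lagrange rule, so is $|g|$. Thus $|h|=K|g|$ is bounded away from zero a.e.\ on $[0,1]$. If $x>0$ and $F(-x)=F(x)$, then \eqref{e:M} forces $|F'(-x)|=F'(x)$. Therefore $|F'(h)|=F'(|h|)>0$ a.e.\ on $[0,1]$, and $\ell$ is regular. By continuity these relations hold at $0$ and $1$. The rest follows from (i).
\end{proof}

\begin{remark}
Every nonconstant nondecreasing $f$ satisfies \eqref{e:M}, and then $\sup F=\sup f$. Indeed, $X_0$ has full support, because $Z_0$ takes both signs, $a_j\to0$ and $\sum a_j=\infty$. For nonincreasing $f$, replace $Z$ by $-Z$. In case (G), indicators of half-lines give exceedance counts and hence moving quantiles. Condition \eqref{e:M} then also holds for $|x|$ and $\one(|x|>u)$, $u>0$.

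For $f(x)=x$ we get $J(\ell)=\ell^2/(2C_\alpha)$ and $c^{2H}=\ell^2/C_\alpha$. This recovers the limit of \citet{CS23} for unit variance noise.
\end{remark}

\begin{remark}
Let $X_0\sim N(0,s^2)$ and $q\ge1$. Convolution with the law of $X_0$ maps the functions $P(x)e^{-x^2/2}$, with $P$ a polynomial of degree less than $q$, bijectively onto the functions $P(x)e^{-x^2/(2+2s^2)}$. So some bounded $f$ of type (S) has
\[
F'(x)=x^{q-1}e^{-x^2/(2+2s^2)}.
\]
This $f$ has Hermite rank $q$ and satisfies \eqref{e:M}. If $q(2\alpha-1)>1$, then $(Y_i)$ has summable covariances and obeys the central limit theorem with normalization $\sqrt n$ \citep{BM83}. Its clusters nevertheless have size $n^\beta$ and shape $\Upsilon$.
\end{remark}

\begin{remark}
At every regular level, hence for every admissible $f$ at almost every level, Theorem \ref{t:shape} shows that clusters are at least of order $n^\beta$. When $c(G)=0$ they are longer, and we do not determine their order. We also do not treat $\ell\ge\sup F$. For $\ell>\sup F$, Lemma \ref{l:ldp} gives $N^{-1}\log P(E_0)\to-\infty$, so a different mechanism is at work.
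\end{remark}

We turn to the proofs. Section \ref{sec:facts} reduces (G) to (N), so only (S) and (N) need attention. Put $\bar f=f$ in case (S) and $\bar f(x)=Ef(x+\sigma\xi_0)$ in case (N). Then $\bar f'$ and $\bar f''$ are bounded. From now on $\ell$ is regular and $n$ is large. We write $T=T_0$ and $\pi_n=P(E_0)$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. For integers $r\ge1$ let
\[
\delta=\theta^{1/2},\qquad \tau_r=r^{1/2-\alpha},\qquad \rho_r=\delta r^{1-\alpha}=(r/n)^{1-\alpha},\qquad\omega_r=\tau_r+\rho_r^2.
\]
Then
\begin{equation}\label{e:scales}
\tau_r/\rho_r^2=(n^\beta/r)^H,\qquad \theta r\rho_r^2=(r/n^\beta)^{2H}.
\end{equation}

We write $b\cdot Z=\sum_kb_kZ_k$, and similarly for other sequences. Let $U_i^s=\sum_{j\ge s}a_jZ_{i-j}$. For a Lipschitz function $\chi$ and $0\le s\le r$ put
\[
\chi_{s,r}(x)=E\chi(x+U_0^s-U_0^r),\qquad\chi_r=\chi_{0,r},\qquad\chi_\infty(x)=E\chi(x+X_0).
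\]
Thus $|\chi_r-\chi_\infty|\le C\tau_r$ and $\bar f_\infty=F$. Following \citet{HH97}, we decompose, for finitely supported weights $\psi$,
\begin{align}
&\sum_i\psi_i\bigl[\chi(U_i^s)-\chi_{s,r}(U_i^r)\bigr]=\sum_kd_k,\label{e:mart}\\
&d_k=\sum_{j=s}^{r-1}\psi_{k+j}\bigl[\chi_{s,j}(a_jZ_k+U_{k+j}^{j+1})-\chi_{s,j+1}(U_{k+j}^{j+1})\bigr].\notag
\end{align}
Here $d_k$ depends on $(Z_l)_{l\le k}$. As a function of $Z_k$ it has mean zero and Lipschitz constant at most $C\|\psi\|_\infty r^{1-\alpha}$.

For $v\in L^2\cap L^\infty$ let $b_k^v=\delta^{-1}\int_{k/n}^{(k+1)/n}v$ and $V_n(v)=b^v\cdot Z$. We call the following sequences $O_n$ \emph{observables}, and attach to each a functional $O$ on $L^2(\bbr)$.
\begin{itemize}
\item[(a)] $V_n(v)$, with $O(g)=\langle v,g\rangle$.
\item[(b)] $U_p^{\lceil\vep n\rceil}$ for $p=0$ or $p=n$, with $O(g)=K_\vep g(p/n)$; see \eqref{e:Keps}.
\item[(c)] $n^{-1}\sum_{|i|\le Ln}q_{ni}\chi(X_i)$, with $O(g)=\int_{-L}^Lq\,\chi_\infty(Kg)$. Here $\chi$ is Lipschitz and $q_{n[nt]}\to q(t)$ boundedly a.e. If $\chi=\bar f$, we may replace $\chi(X_i)$ by $Y_i$.
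\end{itemize}

\begin{lemma}\label{l:ldp}
Every finite vector of observables satisfies the large deviation principle with speed $N$ and good rate function $x\mapsto\inf\{\|g\|_2^2/2:O(g)=x\}$.
\end{lemma}

\begin{proof}
We have $N\|b^v\|_\infty\le\delta\|v\|_\infty\to0$ and $N\|b^v\|_2^2\to\|v\|_2^2$. Hence $N^{-1}\log Ee^{NV_n(v)}\to\|v\|_2^2/2$. The G\"artner--Ellis and Dawson--G\"artner theorems give the claim for any countable family of type (a). We approximate the other observables by continuous functions of such a family.

Let $R_n$ be an average of variables $|b\cdot Z|$ that satisfy, uniformly, $N\|b\|_\infty\to0$ and $\limsup N\|b\|_2^2\le\vep$. By \eqref{e:expbound} and Jensen's inequality,
\begin{equation}\label{e:super}
\limsup_nN^{-1}\log P(R_n>\eta)\le-\eta^2/(C\vep).
\end{equation}
Fix $\vep$ and let $s=\lceil\vep n\rceil$. With $k_\vep$ as in \eqref{e:Keps}, the coefficients of $U_i^s-V_n(k_\vep(t-\cdot))$ satisfy, uniformly for bounded $i/n$ and $t$,
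\[
N\|b\|_\infty\to0,\qquad N\|b\|_2^2=\|k_\vep(\cdot+i/n-t)-k_\vep\|_2^2+o(1).
\]
This deals with (b).

For (c), first replace $\chi(X_i)$ by $\chi_s(U_i^s)$. By \eqref{e:mart}, the error is a sum of $O(n)$ martingale differences with Lipschitz constants $O(s^{1-\alpha}/n)$. By \eqref{e:expbound}, its absolute value obeys \eqref{e:super} with $\vep^{2-2\alpha}$ in place of $\vep$. Next replace $\chi_s$ by $\chi_\infty$, with a deterministic error $o(1)$. Then replace $U_i^s$ by $V_n(k_\vep(t-\cdot))$, where $t$ is the point nearest to $i/n$ in a fixed finite grid. For a fine enough grid, the error obeys \eqref{e:super}. Finally, replace the total weight of each grid point by its limit.

We obtain exponentially good approximations as $\vep\to0$. The corresponding functionals differ from $O(g)$ by at most $C(\vep^{1-\alpha}+\vep^{1/2})\|g\|_2$. The extended contraction principle, recalled in Section \ref{sec:facts}, now applies.

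In case (N) the variables $Y_i-\bar f(X_i)$ are, given $Z$, independent, centred and bounded by $C(1+|\xi_i|)$. Their weighted average exceeds $\eta$ with probability $O(e^{-\kappa n})$. This is negligible at speed $N$.
\end{proof}

The next lemma replaces conditioning on $E_0$ by a smooth change of measure.

\begin{lemma}\label{l:soft}
We have $\log\pi_n\sim-NJ(\ell)$. Fix a sufficiently large $M>\max_\cM\lambda$, and define
\[
w(x)=(1+e^{-Mx})^{-1},\qquad dQ=\frac{w(T)}{Ew(T)}\,dP.
\]
There are $\cM$-valued random elements $G_n$ such that $O_n-O(G_n)\to0$ in $Q$-probability for every observable.
\end{lemma}

\begin{proof}
Moving a minimizer along $\nabla\Gamma$ shows that $J$ is right continuous at $\ell$. The first claim thus follows from Lemma \ref{l:ldp}.

As $x\uparrow\ell$, all weak limit points of minimizers at level $x$ lie in $\cM$. Their gradients therefore stay away from zero. A step of length $O(\ell-x)$ along the gradient reaches level $\ell$. Since also $J\ge0$, we can choose $M$ so that $J(\ell)-J(x)<M(\ell-x)$ for all $x<\ell$. The functional
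\[
\|g\|_2^2/2+M(\ell-\Gamma(g))_+
\]
then has minimum $J(\ell)$, attained exactly on $\cM$. Now
\[
w(T)\le\exp\{-NM(\ell_n-S_n(0)/n)_+\},\qquad Ew(T)\ge\pi_n/2.
\]
Lemma \ref{l:ldp} and Varadhan's upper bound show that $\operatorname{dist}(O_n,O(\cM))\to0$ in $Q$-probability for every finite vector of observables.

Fix continuous compactly supported functions $v_1,v_2,\ldots$ that are dense in $L^2$. Choose $G_n$ from a countable dense subset of $\cM$ so as to minimize
\[
\sum_q2^{-q}\min\bigl(1,|V_n(v_q)-\langle v_q,g\rangle|\bigr)
\]
up to $1/n$. The functionals $\langle v_q,\cdot\rangle$ separate the points of the compact set $\cM$, on which each $O$ is continuous. The claim follows by applying the previous paragraph to $(O_n,V_n(v_1),\ldots,V_n(v_q))$.
\end{proof}

From now on $\|\cdot\|$ is the norm of $L^2(Q)$. Under $Q$ the noise is no longer independent, but it admits an approximate integration by parts. Let $\partial_k=\partial/\partial Z_k$ and $\cZ_k=\sigma(Z_l,\,l\ne k)$. Define
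\[
u_k=\theta\sum_{i=0}^{n-1}a_{i-k}\bar f'(X_i),\qquad
D_b=\sum_kb_ku_k=\theta\sum_{i=0}^{n-1}(a*b)_i\bar f'(X_i).
\]
Then $|u_k|\le C\delta$ and $|\partial_ku_k|\le C\theta$. A \emph{test function} is a smooth $\phi$ whose derivative has compact support. Put
\[
\cD\phi=\phi'+\phi w'/w,\qquad \Lambda_\phi=E_Q(\phi(T)\mid Z),\qquad\Lambda=\Lambda_{\cD1}\in[0,M].
\]

\begin{lemma}\label{l:ibp}
{\rm(i)} Let $R$ and $d$ be square integrable functions of $Z$, Lipschitz in $Z_k$ with constants $\gamma'$ and $\gamma$. Suppose $E(d\mid\cZ_k)=0$, and put $\hat d=E(dZ_k\mid\cZ_k)$. Then
\[
\bigl|E_Q[R(d-\Lambda\hat du_k)]\bigr|\le C\gamma(\gamma'+\theta\|R\|).
\]
{\rm(ii)} Let $\Phi$ be a function of $Z$ with $|\Phi|\le1$, $|\partial_k\Phi|\le\gamma\le1$ and $|\partial_k^2\Phi|\le\gamma^2$. For every test function $\phi$,
\[
E_Q[Z_k\Phi\phi(T)]=E_Q[\phi(T)\partial_k\Phi+\Phi u_k\cD\phi(T)]+O(\theta+\gamma^2).
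\]
\end{lemma}

\begin{proof}
All derivatives of $w$ are $O(w)$, and $w(x+y)\le e^{M|y|}w(x)$. Let $\varphi,\varphi',\varphi''$ be $O(w)$. Regard $\bar\varphi=E(\varphi(T)\mid Z)$ as a function of $x_i=X_i$, $0\le i<n$. We claim that
\begin{equation}\label{e:smooth}
\frac{\partial\bar\varphi}{\partial x_i}=\theta\bar f'(x_i)\overline{\varphi'}+O(\theta^2\bar w),\qquad
\Bigl|\frac{\partial^2\bar\varphi}{\partial x_i\partial x_j}\Bigr|\le C(\theta^2+\theta\one_{i=j})\bar w.
\end{equation}
In case (S) this is the chain rule. In case (N) the two derivatives equal
\[
\sigma^{-1}E_\xi[\xi_i\varphi(T)]\quad\text{and}\quad\sigma^{-2}E_\xi[(\xi_i\xi_j-\one_{i=j})\varphi(T)].
\]
Let $\vep_i=\theta[f(x_i+\sigma\xi_i)-f(x_i)]$. Then $T-\vep_i$ does not involve $\xi_i$, while $|\vep_i|\le C\theta(1+|\xi_i|)$ and $\sigma^{-1}E_\xi[\xi_i\vep_i]=\theta\bar f'(x_i)$. Taylor expansion around $T-\vep_i$ gives the first estimate, and the second one for $i=j$. For $i\ne j$ we may replace $\varphi(T)$ by
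\[
\varphi(T)-\varphi(T-\vep_i)-\varphi(T-\vep_j)+\varphi(T-\vep_i-\vep_j).
\]
This is at most $C|\vep_i\vep_j|e^{M(|\vep_i|+|\vep_j|)}w(T-\vep_i-\vep_j)$ in absolute value, and \eqref{e:smooth} follows.

Since $\sum_{i=0}^{n-1}|a_{i-k}|\le C/\delta$ and $\sum a_j^2<\infty$, we deduce that
\[
\partial_k\bar\varphi=u_k\overline{\varphi'}+O(\theta\bar w),\qquad|\partial_k^2\bar\varphi|\le C\theta\bar w.
\]
In particular, $\log\bar w$, $\Lambda_\phi$ and $\Lambda_{\cD\phi}$ are $C\delta$-Lipschitz in $Z_k$. Let the superscript $(k)$ denote evaluation at $Z_k=0$. Taylor's formula gives
\begin{equation}\label{e:expand}
\overline{\phi w}=\bar w^{(k)}\Bigl[\Lambda_\phi^{(k)}+Z_k(u_k\Lambda_{\cD\phi})^{(k)}+O\bigl(\theta(1+Z_k^2)e^{C\delta|Z_k|}\bigr)\Bigr].
\end{equation}

(i) Take $\phi=1$. Under $Q$, the conditional law of $Z_k$ given $\cZ_k$ has density
\[
1+z(u_k\Lambda)^{(k)}+O\bigl(\theta(1+z^2)e^{C\delta|z|}\bigr)
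\]
with respect to its law under $P$. In particular its moments are bounded. We have $|d|\le C\gamma(1+|Z_k|)$ and $|\hat d|\le C\gamma$, and $u_k\Lambda$ is $C\theta$-Lipschitz in $Z_k$. Hence $E_Q(d-\Lambda\hat du_k\mid\cZ_k)=O(\theta\gamma)$. Now write $R=R^{(k)}+O(\gamma'|Z_k|)$.

(ii) Let $\Xi=\Lambda_\phi\partial_k\Phi+\Phi u_k\Lambda_{\cD\phi}$. Multiply \eqref{e:expand} by
\[
Z_k\Phi=Z_k\Phi^{(k)}+Z_k^2(\partial_k\Phi)^{(k)}+O(\gamma^2|Z_k|^3)
\]
and integrate. Since $E\bar w^{(k)}\le CE\bar w$, we get
\[
E[Z_k\Phi\,\overline{\phi w}]=E[(\bar w\Xi)^{(k)}]+O(\theta+\gamma^2)E\bar w.
\]
Finally, $|\partial_k(\bar w\Xi)|\le C(\gamma+\delta)^2\bar w$, so dropping the superscript causes an error of the same order.
\end{proof}

Suppose that $R=\sum_kd_k$, where each pair $R,d_k$ satisfies the assumptions of (i) with constants $\gamma_k',\gamma_k$, and $\sum\gamma_k<\infty$. Summing (i) over $k$ and solving the resulting quadratic inequality gives
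\begin{equation}\label{e:moment}
\|R\|\le C\Bigl[\Bigl(\sum_k\gamma_k\gamma_k'\Bigr)^{1/2}+\theta\sum_k\gamma_k+\Bigl\|\sum_k\hat d_ku_k\Bigr\|\Bigr].
\end{equation}
The last two terms are always $O(\delta\sum\gamma_k)$. We refer to the resulting estimate as the crude bound.

Fix $L\ge1$. An \emph{$r$-weight at $p$} is a sequence $\psi$ supported in $|i-p|\le Lr$ with $\|\psi\|_\infty\le L/r$. It is \emph{centred} if $\sum\psi_i=0$. In the next two lemmas the constants may depend on $L$, but not on $n,r,s,p,\psi$.

\begin{lemma}\label{l:crude}
For $1\le s\le r\le n$ and $|i-p|\le Lr$,
\begin{equation}\label{e:U}
\|U_i^s-U_i^r\|\le C(\tau_s+\rho_r),\qquad\|U_i^s-U_p^s\|\le C(\tau_s+\rho_r^2).
\end{equation}
If $\chi$ is $1$-Lipschitz, $0\le s\le r\le n$, and $\psi$ is an $r$-weight at $p$, then
\begin{equation}\label{e:level1}
\Bigl\|\sum_i\psi_i\bigl[\chi(U_i^s)-\chi_{s,r}(U_p^r)\bigr]\Bigr\|\le C(\tau_r+\rho_r).
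\end{equation}
\end{lemma}

\begin{proof}
Both differences in \eqref{e:U} have the form $b\cdot Z$, with $\|b\|_2\le C\tau_s$ and $\|b\|_1\le Cr^{1-\alpha}$. The crude bound proves the first estimate. For the second, use \eqref{e:moment}, noting that $\theta\|b\|_1\le C\rho_r^2$ and, by \eqref{e:conv}, $|D_b|\le C\rho_r^2$.

The sum \eqref{e:mart} has $O(r)$ terms, with $\gamma_k,\gamma_k'\le Cr^{-\alpha}$. By the crude bound its norm is $O(\tau_r+\rho_r)$. Replacing $U_i^r$ by $U_p^r$ with the help of \eqref{e:U} proves \eqref{e:level1}.
\end{proof}

Feeding this estimate back into \eqref{e:moment} gives a reduction principle under $Q$. The linear term has the random coefficient $F'(U_p^r)$ in place of $F'(0)$, which explains why the Hermite rank disappears.

\begin{lemma}\label{l:red}
If $r\le n$ and $\psi$ is a centred $r$-weight at $p$, then
\[
\|\psi\cdot Y\|+\|\psi\cdot X\|\le C\omega_r,\qquad
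E_Q\bigl|\psi\cdot Y-F'(U_p^r)\,\psi\cdot X\bigr|\le C\omega_r^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be $\bar f$ or the identity, and let $1\le s\le r$. We first show that
\begin{equation}\label{e:level2}
\Bigl\|\sum_i\psi_i\bigl[\chi(X_i)-\chi_s(U_i^s)\bigr]\Bigr\|\le C(s/r)^{(1-\alpha)/2}\omega_r.
\end{equation}
The decomposition \eqref{e:mart} of this sum involves only $|k-p|\le(L+1)r$, with $\gamma_k\le Cs^{1-\alpha}/r$ and $\gamma_k'\le Cr^{-\alpha}$. The first two terms in \eqref{e:moment} are thus $O((s/r)^{(1-\alpha)/2}\tau_r)$ and $O(\delta\rho_s)$. Next,
\[
\hat d_k=\sum_{j=0}^{s-1}\psi_{k+j}\tilde\chi_j(U_{k+j}^{j+1}),\qquad
\tilde\chi_j(x)=E\bigl[Z_0\bigl(\chi_j(x+a_jZ_0)-\chi_j(x)\bigr)\bigr].
\]
Both $|\tilde\chi_j|$ and $|\tilde\chi_j'|$ are at most $C|a_j|$. Hence $\sum_k|\hat d_k|\le Cs^{1-\alpha}$. As $\psi$ is centred, \eqref{e:level1} gives
\[
\Bigl\|\sum_k\hat d_k\Bigr\|\le\sum_{j=0}^{s-1}\Bigl\|\sum_i\psi_i\tilde\chi_j(U_i^{j+1})\Bigr\|\le Cs^{1-\alpha}(\tau_r+\rho_r).
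\]
By \eqref{e:var}, $|u_k-u_p|\le C\theta r^{1-\alpha}=C\delta\rho_r$ for the relevant $k$. Therefore
\[
\Bigl\|\sum_k\hat d_ku_k\Bigr\|\le C\rho_s(\tau_r+\rho_r)\le C(s/r)^{1-\alpha}\omega_r,
\]
which proves \eqref{e:level2}. Taking $s=r$ and using \eqref{e:U}, we get $\|\sum\psi_i\chi(X_i)\|\le C\omega_r$.

Now take $s=\lceil r\min(1,\omega_r^{1/2})\rceil$. The right side of \eqref{e:level2} is then $O(\omega_r^{1+\kappa})$, and $\tau_s\le C\omega_r^{3/4}$. Taylor's formula and \eqref{e:U} give
\[
E_Q\Bigl|\sum_i\psi_i\bar f_s(U_i^s)-\bar f_s'(U_p^s)\,\psi\cdot U^s\Bigr|\le C(\tau_s+\rho_r^2)^2\le C\omega_r^{3/2}.
\]
Furthermore,
\[
\|\bar f_s'(U_p^s)-F'(U_p^r)\|\le C(\tau_s+\rho_r)\le C\omega_r^{1/2},\qquad
\|\psi\cdot U^s-\psi\cdot X\|\le C\omega_r^{1+\kappa}.
\]
By the Cauchy--Schwarz inequality, the lemma holds with $\bar f(X_i)$ in place of $Y_i$.

In case (N), the conditional $Q$-density of $\xi_i$ given all other variables is $1+O(\theta e^{|\xi_i|})$, relative to the normal law. So, given $Z$ and $(\xi_j)_{j<i}$, the variable $Y_i-\bar f(X_i)$ has mean $O(\theta)$ and a bounded second moment. Doob's decomposition yields
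\[
\Bigl\|\sum_i\psi_i(Y_i-\bar f(X_i))\Bigr\|\le C(r^{-1/2}+\theta).
\]
Here $r^{-1/2}\le\omega_r^{1/(2\alpha-1)}$. Also $\omega_r\ge n^{\beta(H-1)}$ by \eqref{e:scales}, so $\theta\le\omega_r^{H/(1-H)}$. Both exponents exceed $1$, and the proof is complete.
\end{proof}

Let $W(j)=T_j-T_0$, interpolated linearly. For $m\le r\le n$ define the bridge
\[
\Delta_r(t)=(r/n^\beta)^{-2H}\bigl[W(rt)-tW(r)\bigr].
\]
With the convention $\one_{[0,x)}=-\one_{[x,0)}$ for $x<0$, set, for $p\in\{0,n\}$ and $rt\in\bbz$,
\[
\psi_i^p=r^{-1}\bigl[\one_{[0,rt)}-t\one_{[0,r)}\bigr](i-p),\qquad\zeta_r^p(t)=\rho_r^{-2}\,\psi^p\cdot X.
\]
The $\psi^p$ are centred $r$-weights, and $\Delta_r(t)=\rho_r^{-2}(\psi^n\cdot Y-\psi^0\cdot Y)$ by \eqref{e:scales}.

\begin{lemma}\label{l:bridge}
Let $m\le r\le n$ and $p\in\{0,n\}$. Let $t,t'$ range over a bounded set, with $rt\in\bbz$ in {\rm(ii)} and {\rm(iii)}.
\begin{itemize}
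\item[\rm(i)] $\|\Delta_r(t)-\Delta_r(t')\|\le C|t-t'|^H$.
\item[\rm(ii)] $E_Q|\Delta_r(t)-F'(U_n^r)\zeta_r^n(t)+F'(U_0^r)\zeta_r^0(t)|\le C(r/n)^\kappa$.
\item[\rm(iii)] Write $\zeta_r^p(t)=b\cdot Z$ and $\mu_r^p(t)=\theta\sum_{i=0}^{n-1}(a*b)_i$. Then
\begin{gather*}
\|b\|_2\le C(m/r)^H,\qquad\theta\|b\|_1+\|b\|_\infty\le Cr^{-\kappa},\qquad\theta\|a*b\|_1\le C,\\
\|D_b-F'(U_p^r)\mu_r^p(t)\|\le C(r/n)^\kappa.
\end{gather*}
As $n\to\infty$ and $r/n\to0$, both $\mu_r^0(t)$ and $-\mu_r^n(t)$ converge uniformly to
\[
\mu(t)=\tfrac12C_\alpha(|t|^{2H}-t).
\]
\item[\rm(iv)] For every $\eta>0$, with $k$ ranging over the nonnegative integers,
\[
\lim_{L\to\infty}\limsup_nQ\Bigl(\max_{r=2^km\le n/L}|U_p^r-KG_n(p/n)|>\eta\Bigr)=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge m$ we have $\tau_r\le\rho_r^2$, so (ii) is a restatement of Lemma \ref{l:red}.

For (i) it suffices to take $rt,rt'\in\bbz$ with $1\le d=r(t'-t)\le r$. We compare the average of $Y$ over $p+[rt,rt')$ with its average over $p+[0,r)$. Double the first interval repeatedly until its length is comparable to $r$, and then pass to the second interval. Each step is given by a centred weight. By Lemma \ref{l:red}, the total change has norm $O(\tau_d+\rho_r^2)$. Hence
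\[
\|\Delta_r(t)-\Delta_r(t')\|\le C(d/r)(\tau_d/\tau_r+1)\le C(d/r)^H.
\]

The bounds on $b$ in (iii) follow from \eqref{e:conv} and \eqref{e:coef}. These also show that $q_i=\theta(a*b)_i$ satisfies
\[
|q_i|\le C/r,\qquad\sum_{|i-p|>L'r}|q_i|\le C(L')^{-\kappa},\quad L'\ge1.
\]
Take $L'=\lfloor\rho_r^{-1/4}\rfloor$, so that $L'r\le n$. Apply \eqref{e:level1} at scale $L'r$ to $\chi=\bar f'$, and then \eqref{e:U}. This gives
\[
\Bigl\|\sum_{i=0}^{n-1}q_i\bigl[\bar f'(X_i)-F'(U_p^r)\bigr]\Bigr\|\le CL'(\tau_r+\rho_{L'r})+C(L')^{-\kappa}\le C(r/n)^\kappa.
\]
Next, $q_i=r^{2\alpha-2}\Cov(X_i,\psi^p\cdot X)$, the covariance being taken under $P$. For $p=0$ and fixed $L'$, \eqref{e:cov} shows that $\sum_{0\le i\le L'r}q_i$ converges, uniformly in $t$, to
\[
C_\alpha H(2H-1)\int_0^{L'}\!\!\int_\bbr|x-s|^{2H-2}\bigl[\one_{[0,t)}-t\one_{[0,1)}\bigr](s)\,ds\,dx.
\]
This tends to $\mu(t)$ as $L'\to\infty$. For $p=n$ the outer integral is over $[-L',0]$, and the limit is $-\mu(t)$.

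Finally, summing the first bound in \eqref{e:U} over dyadic scales gives
\[
\Bigl\|\max_{r=2^km\le n/L}|U_p^r-U_p^{\lceil n/L\rceil}|\Bigr\|\le C(\tau_m+L^{\alpha-1}).
\]
Since $U_p^{\lceil n/L\rceil}$ is an observable, (iv) follows from Lemma \ref{l:soft} and \eqref{e:Keps}.
\end{proof}

Because $H>1/2$, part (i) and Kolmogorov's criterion show that, on each compact interval, a H\"older norm of $\Delta_r$ is bounded in $L^2(Q)$, uniformly in $n$ and $r$.

We can now identify the limiting overshoot and bridge. For an $\cM$-valued $G$ independent of $B_H$, write
\[
\Theta(t)=\lambda(G)^{-1}\bigl[\sqrt2B_H(c(G)t)-|c(G)t|^{2H}\bigr].
\]

\begin{lemma}\label{l:gauss}
Under $Q$ the sequence $(G_n,T,\Delta_m)$ is tight. Let $(G,T_\infty,\Delta)$ be a limit point. Given $G$, the elements $T_\infty$ and $\Delta$ are independent, $T_\infty$ has density $z(G)^{-1}w(x)e^{-\lambda(G)x}$ with a normalizing constant $z(G)$, and $\Delta$ has the law of $(\Theta(t)-t\Theta(1))_{t\in\bbr}$.
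\end{lemma}

\begin{proof}
We already know that $\Delta_m$ is tight. For now, regard $T$ as taking values in $[-\infty,\infty]$. Let $\zeta_n=b\cdot Z$ be a fixed linear combination of finitely many $\zeta_m^p([mt]/m)$. It is tight by Lemma \ref{l:red}. By Lemma \ref{l:bridge}, $D_b$ is bounded and $D_b-D(G_n)\to0$ in probability. Here $D(g)$ is the corresponding combination of the numbers $F'(Kg(0))\mu(t)$ and $-F'(Kg(1))\mu(t)$.

By \eqref{e:cov}, the $P$-covariances of each $\zeta_m^p$ converge to those of $C_\alpha^{1/2}(B_H(t)-tB_H(1))$. The covariances between $\zeta_m^0$ and $\zeta_m^n$ are $O((m/n)^{2\alpha-1})$. This determines $s^2=\lim\|b\|_2^2$.

Pass to a subsequence along which $(G_n,T,\zeta_n)\Rightarrow(G,T_\infty,\zeta)$. Let
\[
\Phi=\Psi(V_n(v_1),\ldots,V_n(v_q),\zeta_n),
\]
with $\Psi$ smooth and compactly supported, and let $\Phi_\infty$ be its limit. Lemma \ref{l:ibp}(ii) applies with constants $\gamma_k$ satisfying $\sum\gamma_k^2\le C$. Let $b'$ be either $b$ or $b^v$ with $v\in\{v_1,\ldots,v_q\}$. Multiplying by $b_k'$ and summing gives
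\begin{equation}\label{e:stein}
E_Q[(b'\cdot Z)\Phi\phi(T)]=E_Q\Bigl[\phi(T)\sum_kb_k'\partial_k\Phi+\Phi D_{b'}\cD\phi(T)\Bigr]+O(\theta\|b'\|_1+\|b'\|_\infty).
\end{equation}
In both cases the error tends to zero.

First take $b'=b^v$. The sum over $k$ is $O(\|b^v\|_2)=o(1)$. Moreover $N(a*b^v)_{[nt]}\to Kv(t)$ boundedly. So $D_{b^v}$ is a bounded observable, whose functional is
\begin{equation}\label{e:Dv}
\int_0^1Kv\;F'(Kg)=\langle v,\nabla\Gamma(g)\rangle=\langle v,g\rangle/\lambda(g),\quad g\in\cM.
\end{equation}
The functions $\phi$ and $\cD\phi$ are continuous on $[-\infty,\infty]$. Therefore
\[
E\bigl[\langle v,G\rangle\Phi_\infty\bigl(\phi(T_\infty)-\lambda(G)^{-1}\cD\phi(T_\infty)\bigr)\bigr]=0.
\]
Since $G\ne0$ and $q,v,\Psi$ are arbitrary,
\begin{equation}\label{e:ode}
E\bigl[\cD\phi(T_\infty)-\lambda(G)\phi(T_\infty)\bigm|G,\zeta\bigr]=0.
\end{equation}
Compactly supported $\phi$ show that the conditional law of $T_\infty$, restricted to $\bbr$, is a multiple of $w(x)e^{-\lambda x}dx$. This part contributes zero to \eqref{e:ode} for every test function. Now $w'/w$ equals $M$ at $-\infty$ and $0$ at $+\infty$, while $0<\lambda<M$. Taking $\phi$ equal to $1$ at one end and $0$ at the other rules out atoms at $\pm\infty$. Thus $T_\infty$ has the stated law, and is independent of $\zeta$ given $G$.

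Next take $b'=b$ and $\phi=1$. By \eqref{e:ode}, $E[\cD1(T_\infty)\mid G,\zeta]=\lambda(G)$. The limit of \eqref{e:stein} is thus
\[
E\bigl[(\zeta-\lambda(G)D(G))\Phi_\infty\bigr]=s^2E[\partial\Phi_\infty/\partial\zeta].
\]
By Stein's characterization of the normal law, $\zeta\sim N(\lambda(G)D(G),s^2)$ given $G$.

The linear combination was arbitrary. Put $A=F'(KG(0))^2+F'(KG(1))^2$. Lemma \ref{l:bridge}(ii) and (iv) now show that, given $(G,T_\infty)$, the process $\Delta$ has the law of
\[
(C_\alpha A)^{1/2}\bigl(B_H(t)-tB_H(1)\bigr)-\lambda(G)A\mu(t).
\]
By \eqref{e:c} and self-similarity, this is the claim.
\end{proof}

The bridge determines $W$ only up to a linear function. Stationarity supplies the missing information.

\begin{lemma}\label{l:slope}
Under $Q$ the sequence $(G_n,y_n)$ is tight. Every limit point has the form $(G,T_\infty+\Theta)$, with $T_\infty$ as in Lemma \ref{l:gauss} and independent of $\Theta$ given $G$.
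\end{lemma}

\begin{proof}
For $x\ge0$, stationarity gives
\[
Q(T_{\pm m}>x)\le P(T>x)/Ew(T)\le2Q(T>x).
\]
So $T_m$ and $T_{-m}$ have tight upper tails. Their sum is $2T+(m/n^\beta)^{2H}\Delta_m(-1)$, which is tight. Hence both are tight, and so is $y_n$.

Let $(G,y)$ be a limit point. Since $B_H(t)/t\to0$ as $|t|\to\infty$, the process $\Theta$ can be recovered from its bridge. Lemma \ref{l:gauss} therefore allows us to write
\[
y(t)=T_\infty+\Theta(t)+\Sigma t,\qquad\Sigma=\lim_{t\to\infty}\frac{y(t)-y(-t)}{2t},
\]
where $(G,T_\infty,\Theta)$ has the required law. We must prove that $\Sigma=0$. As $2H<2$, shifting the path $y$ does not change $\Sigma$.

Define measures on $C(\bbr)$ by
\[
\Pi_n=P(y_n\in\cdot)/Ew(T)=E_Q[w(T)^{-1};\,y_n\in\cdot],\qquad \Pi=E[w(T_\infty)^{-1};\,y\in\cdot].
\]
Let $\mathsf S_s$ be the shift by $s$, and put $s_n=[ms]/m$. Let $\Psi\ge0$ be bounded and continuous, and vanish when $y(0)$ is sufficiently negative. Along our subsequence, Fatou's lemma and stationarity give
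\[
\Pi(\Psi\circ\mathsf S_s)\le\liminf\Pi_n(\Psi\circ\mathsf S_{s_n})=\lim\Pi_n(\Psi)=\Pi(\Psi).
\]
Thus $\Pi\circ\mathsf S_s^{-1}\le\Pi$ for every real $s$. Using this for $-s$ as well, we see that $\Pi$ is shift invariant.

Since $E(e^{\lambda(G)\Theta(s)}\mid G)=1$, invariance gives
\[
\Pi(y(0)>\Sigma s)=\Pi(y(s)>\Sigma s)=\Pi(T_\infty+\Theta(s)>0)=E\frac1{z(G)\lambda(G)}<\infty.
\]
Letting $s\to-\infty$ shows that $\Pi(\Sigma>0)<\infty$. On $\{\Sigma>0\}$ we have $y(s)\to-\infty$ as $s\to-\infty$. By dominated convergence, for every $x$,
\[
\Pi(\Sigma>0,\ y(0)>x)=\Pi(\Sigma>0,\ y(s)>x)\to0.
\]
Hence $\Pi(\Sigma>0)=0$. Letting $s\to+\infty$ instead gives $\Pi(\Sigma<0)=0$.
\end{proof}

The last lemma controls the scales between $n^\beta$ and $n$.

\begin{lemma}\label{l:drift}
If $\ell$ is nondegenerate, then for some $\kappa>0$,
\[
\lim_{L\to\infty}\limsup_nQ\bigl(W(j)>-\kappa|j/m|^{2H}\text{ for some }Lm\le|j|\le n/L\bigr)=0.
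\]
\end{lemma}

\begin{proof}
Let $m\le r\le n$ and $\vep_r=m/r+r/n$. Let $t\in[-2,2]\cap r^{-1}\bbz$, and write $\zeta=\zeta_r^p(t)=b\cdot Z$.

Call a function $\Phi$ of $Z$ \emph{tame} if $|\Phi|\le C$ and its coordinatewise Lipschitz constants have $\ell^2$ norm at most $C$. Lemma \ref{l:ibp}(i), with $d=b_k'Z_k$, gives
\begin{equation}\label{e:tame}
\bigl|E_Q[\Phi(b'\cdot Z-\Lambda D_{b'})]\bigr|\le C(\|b'\|_2+\theta\|b'\|_1).
\end{equation}
For $b'=b$ and for $b'=b^v$, with $v$ one of the $v_q$, the right side is $O(\vep_r^\kappa)$. For these choices $D_{b'}$ is itself tame, because its Lipschitz constants have $\ell^2$ norm at most $C\|a\|_2\,\theta\sum_{i=0}^{n-1}|(a*b')_i|$.

Put $V=V_n(v)$ and $D=D_{b^v}$. The set $\cM$ is compact and does not contain $0$. By \eqref{e:Dv}, there are $C_0$ and finitely many $v$ such that the union $\Omega_n$ of the events
\[
\Omega^v=\{|D|\ge1/C_0,\ |V|\le C_0\}
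\]
has $Q$-probability tending to $1$. On $\Omega_n$ let $\lambda_n=V/D$, for the first $v$ such that $\Omega^v$ occurs. Then $\lambda_n-\lambda(G_n)\to0$ in probability.

Fix $v$. Let $\chi\in[0,1]$ be a Lipschitz function of $(V,D)$ that equals $1$ on $\Omega^v$ and vanishes unless $|D|\ge1/(2C_0)$ and $|V|\le2C_0$. Let $\hat\lambda$ be a bounded Lipschitz function of $(V,D)$ that equals $V/D$ where $\chi\ne0$. Set
\[
R=\zeta-\hat\lambda D_b,\qquad\Phi=\chi\cdot\max(-1,\min(R,1)).
\]
Both $\Phi$ and $\Phi D_b/D$ are tame. Apply \eqref{e:tame} to $(\Phi,b)$ and to $(\Phi D_b/D,b^v)$, and subtract. The terms containing $\Lambda$ cancel, leaving
\[
E_Q\bigl[\chi\min(|R|,R^2)\bigr]\le C\vep_r^\kappa.
\]
Together with Lemma \ref{l:bridge}(ii) and (iii), this gives, for fixed $\eta>0$,
\[
Q\Bigl(\Omega_n,\ \bigl|\Delta_r(t)-\lambda_n\bigl[F'(U_n^r)^2\mu_r^n(t)-F'(U_0^r)^2\mu_r^0(t)\bigr]\bigr|>\eta\Bigr)\le C\vep_r^\kappa.
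\]

Sum this bound over a grid of $O(\vep_r^{-\kappa/2})$ values of $t$, of mesh $O(\vep_r^{\kappa/2})$. Between grid points use the H\"older norm of $\Delta_r$ and Chebyshev's inequality. The total exceptional probability is bounded by a constant times a positive power of $\vep_r$. Its sum over $r=2^km\in[L_0m,n/L_0]$ tends to zero as $L_0\to\infty$, uniformly in $n$.

Let $A_n=c(G_n)^{2H}/\lambda(G_n)$, which is bounded away from $0$ and $\infty$. By Lemma \ref{l:bridge}(iii) and (iv), for large $L_0$ and then large $n$, the event
\begin{equation}\label{e:allscales}
\sup_{|t|\le2}\bigl|\Delta_r(t)+A_n(|t|^{2H}-t)\bigr|\le3\eta\quad\text{for all }r=2^km\in[L_0m,n/L_0]
\end{equation}
has $Q$-probability as close to $1$ as we wish.

Put $x_r=(r/n^\beta)^{-2H}W(r)$, so that $\Delta_r(2)=2^{2H}x_{2r}-2x_r$. On the event \eqref{e:allscales},
\[
|x_{2r}+A_n|\le2^{1-2H}|x_r+A_n|+3\eta.
\]
The factor $2^{1-2H}$ is less than $1$, and $x_r$ is tight at the initial scale by Lemma \ref{l:slope}. So for $L$ large enough, with probability close to $1$, we have $|x_r+A_n|\le C\eta$ for all these $r\ge Lm/2$. Here $C$ depends only on $H$. For such $r$ and $1\le|t|\le2$,
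\[
(r/n^\beta)^{-2H}W(rt)=\Delta_r(t)+tx_r\le-A_n|t|^{2H}+C\eta.
\]
Choosing $\eta$ small proves the lemma.
\end{proof}

We now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{t:shape}]
The logarithmic asymptotics are in Lemma \ref{l:soft}. The measure $P(\cdot\mid E_0)$ has $Q$-density proportional to $\one(T\ge0)/w(T)$. This function of $T$ is bounded and a.e.\ continuous, so we may reweight the limit in Lemma \ref{l:slope}. Reweighting changes the law of $G$ and makes $T_\infty$ conditionally exponential with rate $\lambda(G)$. It leaves the conditional law of $\Theta$ unchanged.
\end{proof}

Since $Q(E_0)$ stays away from zero, we also have $Ew(T)\le C\pi_n$. Consequently, for fixed $\eta\ge0$ and every event $A$,
\begin{equation}\label{e:dom}
P(A\cap\{T\ge-\eta\})\le C\pi_nQ(A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:size}]
Lemma \ref{l:drift}, tightness of $T$ and \eqref{e:dom} cover the range $Lm\le|j|\le n/L$ in \eqref{e:anti}. For the remaining range we claim that, for each $L$, there is $\kappa_L>0$ such that for large $n$,
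\begin{equation}\label{e:pair}
\sup_{|j|\ge n/L}P(E_0\cap E_j)\le\pi_ne^{-\kappa_LN}.
\end{equation}
By stationarity and compactness, it suffices to prove such a bound along any subsequence with $j_n/n\to t\in(0,\infty]$.

Let $t<\infty$. By Lemma \ref{l:ldp}, the exponential rate is at least
\[
\inf\{\|g\|_2^2/2:\ \Gamma(g)\ge\ell,\ \Gamma(g(\cdot+t))\ge\ell\}.
\]
If this equalled $J(\ell)$, the infimum would be attained, and both $g$ and $g(\cdot+t)$ would lie in $\cM$. By \eqref{e:EL} and injectivity of $K^*$,
\[
\lambda\one_{[0,1]}F'(Kg)=\lambda'\one_{[t,t+1]}F'(Kg)\quad\text{a.e.,}
\]
with $\lambda,\lambda'>0$. By continuity, $F'(Kg(0))=F'(Kg(1))=0$. This contradicts nondegeneracy.

Let $t=\infty$. Form $X_i'$ by replacing $(Z_k)_{k<n}$ with an independent copy. By \eqref{e:super} and the last paragraph of the proof of Lemma \ref{l:ldp}, $S_n(j_n)/n$ is exponentially equivalent at speed $N$ to $n^{-1}\sum_{i=j_n}^{j_n+n-1}\bar f(X_i')$. This average is independent of $E_0$. The rate is therefore at least $J(\ell)+J(x)>J(\ell)$, for any $x\in(F(0),\ell)$.

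This proves \eqref{e:pair}. Union bounds over $n/L\le|j|\le n$ and over $n\le|j|\le e^{\kappa_0N}$ give \eqref{e:anti} for $\kappa_0<\kappa_1$.

By Theorem \ref{t:shape}, $\lambda(G_n)y_n(\cdot/c(G_n))\Rightarrow\Upsilon$ given $E_0$. The variable $\mathcal E$ has a density and is independent of $B_H$. Hence, almost surely, the zero set of $\Upsilon$ is Lebesgue null, and the first passage time of $\Upsilon$ below $x$ is continuous at $x=0$. Also $\Upsilon(t)\to-\infty$ as $|t|\to\infty$. The continuous mapping theorem and \eqref{e:anti} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:freq}]
Lemma \ref{l:gauss} gives
\begin{equation}\label{e:ratio}
\frac{P(T\ge x)}{\pi_n}=\frac{E_Q[\one(T\ge x)/w(T)]}{E_Q[\one(T\ge0)/w(T)]}\to e^{-\lambda x}.
\end{equation}
Replacing $\ell_n$ by $\ell_n+x/N$, we see that it suffices to prove the second claim for $x=0$. Fix $\vep\in(0,1)$ and put $r=\lceil\vep m\rceil$.

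We first work on the grid $r\bbz$, using the runs method of \citet{OB87}. Take $\kappa_0<J(\ell)$ as in \eqref{e:anti}, and let $B=[e^{\kappa_0N}/r]$. Then $B\pi_n\to0$. For a fixed integer $L$ define
\[
C_j=\{T_{ir}<0,\ 0\le i<j\},\qquad A_j=\{T_{jr}\ge0,\ T_{(j-i)r}<0\text{ for }1\le i\le L\}.
\]
By Theorem \ref{t:shape}, $P(A_j)/\pi_n$ has a limit. As $L\to\infty$, this limit decreases to $\vartheta(c\vep)$, defined in \eqref{e:pickands}. We claim that, uniformly in $j>B$,
\begin{equation}\label{e:decouple}
P(A_j\cap C_{j-B})=P(A_j)P(C_{j-B})+o(\pi_n).
\end{equation}
Replace the $Z_k$ with $k\le(j-B)r+n$ by independent copies, obtaining $X_i'$ and $A_j'$. The event $A_j'$ is independent of $C_{j-B}$ and has the same probability as $A_j$. Only $O(n)$ indices $i$ enter $A_j$. For them, the coefficients of $X_i-X_i'$ have $\ell^2$ norm $O(e^{-\kappa N})$. By \eqref{e:expbound} with $|t|=n^4$, all these differences are at most $n^{-3}$ in absolute value, outside an event of probability $O(ne^{-n})=o(\pi_n)$.

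In case (S), the relevant $T_i$ then change by $o(1)$. By \eqref{e:dom} and Lemma \ref{l:slope}, whose limit has atomless marginals, $P(A_j\triangle A_j')=o(\pi_n)$. In case (N), condition on both copies of the noise. The two events are then translates of each other in a Gaussian vector $\xi$ of dimension $O(n)$, independent of $C_{j-B}$. The translation has length $O(n^{-5/2})$. Its likelihood ratio is $1+o(1)$ on $\{|\xi|\le n\}$, and the complement has probability $O(e^{-\kappa n^2})$. This proves \eqref{e:decouple}.

Now $P(C_j)-P(C_{j+1})=P(C_j\cap\{T_{jr}\ge0\})$ and $P(C_{j-B})-P(C_j)\le B\pi_n$. Using \eqref{e:anti} and \eqref{e:decouple}, and letting $L\to\infty$ after $n\to\infty$, we obtain
\[
P(C_{j+1})=\bigl(1-\vartheta(c\vep)\pi_n\bigr)P(C_j)+o(\pi_n),
\]
uniformly in $j>B$. Since $P(C_{B+1})\to1$, it follows that $P(C_{[s/\pi_n]})\to e^{-s\vartheta(c\vep)}$. The same holds at the levels $\ell_n-\eta/N$. Hence, for $\eta\ge0$,
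\begin{equation}\label{e:grid}
P\Bigl(\max_{j\in r\bbz,\ 0\le j<s\mathcal T_n}T_j<-\eta\Bigr)\to\exp\Bigl(-se^{\lambda\eta}\frac{\vartheta(c\vep)}{c\vep\mathcal H}\Bigr).
\end{equation}

It remains to control the points off the grid. Relation \eqref{e:ratio} holds for every sequence $\ell_n\to\ell$. So there is $\kappa>0$ such that, for large $n$,
\[
P(T\ge x+1)\le e^{-\lambda/2}P(T\ge x),\quad0\le x\le\kappa N.
\]
Thus $P(T\ge x)\le C\pi_n(e^{-\kappa x}+e^{-\kappa N})$ for $x\ge0$. Fix $\eta>0$. If $|W(m)|>x$, then one of $W(m)$, $W(-m)$ and $|W(m)+W(-m)|$ exceeds $x/2$. By stationarity, Lemma \ref{l:bridge}(i) and \eqref{e:dom},
\[
P(T\ge-\eta,\ |W(m)|>x)\le C\pi_n(x^{-2}+e^{-\kappa N}),\quad x>0.
\]
Since $W(-d)=-(d/m)W(m)+(m/n^\beta)^{2H}\Delta_m(-d/m)$, we conclude that for $1\le d\le m$,
\begin{equation}\label{e:incr}
P(T\ge-\eta,\ |W(-d)|>x)\le C\pi_n\bigl((d/m)^{2H}x^{-2}+e^{-\kappa N}\bigr).
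\end{equation}

Fix $0<\gamma<H-1/2$. For powers of two $d\le r$, let $\eta_d=(1-2^{-\gamma})\eta(d/r)^\gamma$, so that $\sum_d\eta_d\le\eta$. Suppose $T_0<-\eta$ and $T_j\ge0$ for some $0<j<r$. Delete the binary digits of $j$ one at a time, starting with the lowest. At some first step the value drops by more than the corresponding $\eta_d$. So there are $d$ and a multiple $i<r$ of $d$ with $T_i\ge-\eta$ and $T_i-T_{i-d}>\eta_d$. By stationarity and \eqref{e:incr},
\[
P\Bigl(T_0<-\eta,\ \max_{0<j<r}T_j\ge0\Bigr)\le C\pi_n\sum_d\frac rd\Bigl(\frac{(d/m)^{2H}}{\eta_d^2}+e^{-\kappa N}\Bigr)\le\pi_n\bigl(C_\eta\vep^{2H}+o(1)\bigr).
\]
There are $O(1/(\vep\pi_n))$ grid intervals in $[0,s\mathcal T_n)$. Hence the probability that the full maximum is nonnegative while the grid maximum is below $-\eta$ is at most $C_\eta\vep^{2H-1}+o(1)$. Combine this with \eqref{e:grid}. Let $\vep\to0$, using \eqref{e:pickands}, and then let $\eta\to0$.
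\end{proof}

\section{Some useful facts}\label{sec:facts}

We begin with the operator $K$. Let $k_\vep(x)=x^{-\alpha}\one(x\ge\vep)$, which lies in $L^2\cap L^\infty$. By Young's inequality,
\begin{equation}\label{e:Keps}
K_\vep g(t):=\langle k_\vep(t-\cdot),g\rangle\quad\text{satisfies}\quad\|Kg-K_\vep g\|_q\le C\vep^{1-\alpha}\|g\|_q,\quad q=2,\infty.
\end{equation}
Each $K_\vep$ is Hilbert--Schmidt into $L^2[-L,L]$, so $K$ is compact into that space. For compactly supported $v\in L^2$,
\[
\int_x^\infty(s-x)^{\alpha-1}K^*v(s)\,ds=\mathrm B(\alpha,1-\alpha)\int_x^\infty v.
\]
Hence $K^*$ is injective on such functions, and $K$ has dense range in $L^2[-L,L]$.

\bigskip

Next, let $d_k$ be a function of $(Z_l)_{l\le k}$ that has mean zero and is $\gamma_k$-Lipschitz in $Z_k$. Then $|d_k|\le C\gamma_k(1+|Z_k|)$. Expanding the exponential and conditioning successively gives
\begin{equation}\label{e:expbound}
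E\exp\Bigl(t\sum_kd_k\Bigr)\le\exp\Bigl(Ct^2\sum_k\gamma_k^2\Bigr)\quad\text{if }|t|\sup_k\gamma_k\le\kappa.
\end{equation}

\bigskip

A Riemann sum approximation and \eqref{e:power} yield
\begin{equation}\label{e:cov}
\Cov(X_0,X_j)\sim C_\alpha H(2H-1)|j|^{2H-2}.
\end{equation}
Let $\nu'=\nu-(1-\alpha)>0$. Suppose that $\sum_kb_k=0$ and $\sum_k|b_k|(1+|k-p|/r)^\nu\le Cr^{1-\alpha}$. Then
\begin{equation}\label{e:conv}
\sum_i(1+|i-p|/r)^{\nu'}|(a*b)_i|\le Cr^{2-2\alpha}.
\end{equation}
To see this, take $p=0$ and write $(a*b)_i=\sum_{k\ne0}b_k(a_{i-k}-a_i)$. Since $1+|i|/r\le(1+|i|/|k|)(1+|k|/r)$, condition \eqref{e:var} gives
\[
\sum_i(1+|i|/r)^{\nu'}|a_{i-k}-a_i|\le C|k|^{1-\alpha}(1+|k|/r)^{\nu'}\le Cr^{1-\alpha}(1+|k|/r)^\nu.
\]
Multiplying by $|b_k|$ and summing proves \eqref{e:conv}.

By \eqref{e:var}, the coefficients of $U_i^s-U_p^s$ satisfy the hypotheses of \eqref{e:conv} when $0\le s\le r$ and $|i-p|\le Lr$. So do the coefficients $b$ of $\psi\cdot X=\sum\psi_i(X_i-X_p)$, for a centred $r$-weight $\psi$ at $p$. For the latter, \eqref{e:power} and \eqref{e:cov} also give
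\begin{equation}\label{e:coef}
\|b\|_1\le Cr^{1-\alpha},\quad\|b\|_\infty\le Cr^{-\alpha},\quad\|b\|_2\le C\tau_r,\quad\|a*b\|_\infty\le Cr^{1-2\alpha}.
\end{equation}

\bigskip

We now reduce case (G) to case (N). Write $\hat a(\omega)=\sum a_je^{\mathrm ij\omega}$. The functions with Fourier coefficients $O(|j|^{-1-\eta})$ form a Banach algebra, which contains $|\hat a|^{-2}$. The continuous version of $|\hat a|^{-2}$ vanishes at $0$; otherwise the variance of $X_1+\cdots+X_n$ would be $O(n)$. For small $\sigma>0$ the algebra contains
\[
\log(1-\sigma^2|\hat a|^{-2})=\sum_{j\in\bbz}l_je^{\mathrm ij\omega}\qquad\text{and}\qquad
\hat b=\exp\Bigl(l_0/2+\sum_{j\ge1}l_je^{\mathrm ij\omega}\Bigr).
\]
The sequence $b$ is real and one-sided, with $b_j=O(j^{-1-\eta})$ and $\sum b_j=1$. Let $a'=a*b$, so that $|\hat a'|^2=|\hat a|^2-\sigma^2$. Splitting the convolution at $j/2$ gives
\[
a_j'=(1+o(1))j^{-\alpha}+O(j^{-\alpha-\eta}).
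\]
Condition \eqref{e:var} passes to $a'$ once we decrease $\nu$ so that $1-\alpha<\nu<\eta$, since then $\sum|b_j|(1+j)^\nu<\infty$. Comparing spectral densities, we see that $(X_i)$ has the same law as $((a'*Z)_i+\sigma\xi_i)$. The function $F$ is unchanged.

\bigskip

We used the extended contraction principle in the following form \citep[Theorem 4.2.23]{DZ98}. Let $\xi_n$ satisfy a large deviation principle with a good rate function $\mathcal I$. Let continuous maps $h_k$ into a metric space converge to a measurable map $h$, uniformly on the level sets of $\mathcal I$. If the $h_k(\xi_n)$ are exponentially good approximations of $O_n$, then $O_n$ satisfies the large deviation principle with good rate function $\inf\{\mathcal I(x):h(x)=\cdot\}$.

\bigskip

Finally, the constant of \citet{P69} with index $2H$ has the following representation \citep{AC10}:
\begin{equation}\label{e:pickands}
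\mathcal H=\lim_{x\downarrow0}\frac{\vartheta(x)}x\in(0,\infty),\qquad\vartheta(x)=P\bigl(\Upsilon(kx)\le0\text{ for all integers }k\ge1\bigr).
\end{equation}

\begin{thebibliography}{99}

\bibitem[Albin and Choi(2010)]{AC10}
{\sc J.M.P. Albin and H. Choi} (2010): A new proof of an old result by Pickands. {\em Electron. Commun. Probab.} 15:339--345.

\bibitem[Basrak and Segers(2009)]{BS09}
{\sc B. Basrak and J. Segers} (2009): Regularly varying multivariate time series. {\em Stochastic Process. Appl.} 119:1055--1080.

\bibitem[Bolthausen and Deuschel(1993)]{BD93}
{\sc E. Bolthausen and J.-D. Deuschel} (1993): Critical large deviations for Gaussian fields in the phase transition regime, I. {\em Ann. Probab.} 21:1876--1920.

\bibitem[Breuer and Major(1983)]{BM83}
{\sc P. Breuer and P. Major} (1983): Central limit theorems for non-linear functionals of Gaussian fields. {\em J. Multivariate Anal.} 13:425--441.

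\bibitem[Chakrabarty and Samorodnitsky(2022)]{CS22}
{\sc A. Chakrabarty and G. Samorodnitsky} (2022): Clustering of large deviations in moving average processes: the short memory regime. arXiv 2208.04582.

\bibitem[Chakrabarty and Samorodnitsky(2023)]{CS23}
{\sc A. Chakrabarty and G. Samorodnitsky} (2023): Clustering of large deviations in moving average processes: the long memory regime. arXiv 2301.01936.

\bibitem[Dembo and Zeitouni(1998)]{DZ98}
{\sc A. Dembo and O. Zeitouni} (1998): {\em Large Deviations Techniques and Applications}. Springer, New York, 2nd edition.

\bibitem[Dobrushin and Major(1979)]{DM79}
{\sc R.L. Dobrushin and P. Major} (1979): Non-central limit theorems for non-linear functionals of Gaussian fields. {\em Z. Wahrsch. Verw. Gebiete} 50:27--52.

\bibitem[Ghosh and Samorodnitsky(2009)]{GS09}
{\sc S. Ghosh and G. Samorodnitsky} (2009): The effect of memory on functional large deviations of infinite moving average processes. {\em Stochastic Process. Appl.} 119:534--561.

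\bibitem[Ho and Hsing(1997)]{HH97}
{\sc H.-C. Ho and T. Hsing} (1997): Limit theorems for functionals of moving averages. {\em Ann. Probab.} 25:1636--1669.

\bibitem[O'Brien(1987)]{OB87}
{\sc G.L. O'Brien} (1987): Extreme values for stationary and Markov sequences. {\em Ann. Probab.} 15:281--291.

\bibitem[Pickands(1969)]{P69}
{\sc J. Pickands} (1969): Upcrossing probabilities for stationary Gaussian processes. {\em Trans. Amer. Math. Soc.} 145:51--73.

\bibitem[Samorodnitsky(2016)]{S16}
{\sc G. Samorodnitsky} (2016): {\em Stochastic Processes and Long Range Dependence}. Springer, Cham.

\bibitem[Soulier(2020)]{So20}
{\sc P. Soulier} (2020): The tail process and tail measure of continuous time regularly varying stochastic processes. arXiv 2004.00325.

\bibitem[Sznitman(2019)]{Sz19}
{\sc A.-S. Sznitman} (2019): On bulk deviations for the local behavior of random interlacements. arXiv 1906.05809.

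\bibitem[Taqqu(1979)]{T79}
{\sc M.S. Taqqu} (1979): Convergence of integrated processes of arbitrary Hermite rank. {\em Z. Wahrsch. Verw. Gebiete} 50:53--83.

\bibitem[Valov and Meerson(2025)]{VM25}
{\sc A. Valov and B. Meerson} (2025): Anomalous scaling and phase transition in large deviations of dynamical observables of stationary Gaussian processes. arXiv 2511.22622.

\bibitem[Wang and Samorodnitsky(2025)]{WS25}
{\sc J. Wang and G. Samorodnitsky} (2025): Clustering of large deviations events in heavy-tailed moving average processes: the catastrophe principle in the short-memory case. arXiv 2506.10256.

\bibitem[Wang and Samorodnitsky(2026)]{WS26}
{\sc J. Wang and G. Samorodnitsky} (2026): Clustering of large deviations in heavy-tailed moving averages: the catastrophe principle in the long-memory case. arXiv 2607.22878.

\end{thebibliography}

\end{document}
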